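\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xR}{\mathbb{R}}
\newcommand{\xT}{\mathbb{T}}
\newcommand{\xZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dio}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Time Averaging and Quasiperiodic Solutions]{Time Averaging and Quasiperiodic Solutions of Hyperbolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

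\begin{document}

\begin{abstract}
Alazard and Shao constructed quasiperiodic solutions of forced quasilinear hyperbolic systems by means of paracomposition operators and paradifferential reducibility. We give a short, self-contained proof of their theorem that uses only calculus. We pass to the characteristic system and repeatedly replace its coordinates by their time averages along the perturbed flow. This change of variables is explicit, loses no derivative, and contracts the perturbation in a rescaled $C^r$ norm. The proof involves no homological equation, smoothing operator, tame estimate or separate study of parameter dependence. It also improves the bound on the measure of the excluded frequencies from $O(\eps^a)$, $a<1/3$, to the optimal $O(\eps)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main Results and Organization of the Paper}
The purpose of this paper is to give an elementary proof of the main theorem of Alazard and Shao \cite[Theorem 1.1]{AS2024}, which solves a quasilinear hyperbolic system on $\xT^n=\xR^n/(2\pi\xZ)^n$ in the presence of small denominators. Let
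\[
\Dio=\big\{\alpha\in\xR^n:\ |\xi\cdot\alpha|\geq|\xi|^{-n}\ \text{ for all }\xi\in\xZ^n\setminus\{0\}\big\}.
\]
We prove their theorem in the following stronger form.

\begin{theorem}\label{Main}
Let $n,N,k\geq1$ be integers. Let $f:\xT^n\to\xR^N$, $X:\xT^n_x\times\xR^N_z\to\xR^n$ and $F:\xT^n_x\times\xR^N_z\to\xR^N$ be smooth, with $X$ even in $x$ and $f,F$ odd in $x$. There exist $\eps_0=\eps_0(f,X,F,k)\in(0,1]$ and a bi-Lipschitz $C^k$ diffeomorphism $\Omega$ of $\xR^n$ such that, for every $\eps>0$ and every $\omega$ in
\[
\mathfrak{O}_\eps:=\frac{\eps}{\eps_0}\,\Omega(\Dio),
\]
the system
\begin{equation}\label{EQ}
\big(\omega+\eps X(x,u)\big)\cdot\nabla_xu+\eps F(x,u)=\eps f
\end{equation}
has an even solution $u\in C^k(\xT^n,\xR^N)$. Moreover,
\begin{equation}\label{Measure}
\big|\bar B(0,R)\setminus\mathfrak{O}_\eps\big|\leq C_n\frac{\eps}{\eps_0}R^{n-1}
\qquad\text{for all }R>0.
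\end{equation}
\end{theorem}

The theorem in \cite{AS2024} assumes in addition that $F(x,0)=0$. For $\eps<\eps_*$, it gives an even $H^s$ solution, with some $s>n/2+1$, when $\omega$ lies in a Cantor type set, that is, a Lipschitz distortion of a Diophantine set. For fixed $R>0$ and $0<a<1/3$, it bounds the excluded measure by $C_{n,a}R^n\eps^a$ as $\eps\to0$. To recover this statement, take $s=k=n+2$ and note that the right-hand side of \eqref{Measure} is at most $C_nR^n\eps^a$ as soon as $\eps^{1-a}\leq\eps_0R$. With $\eps_*=\eps_0^3$, this holds simultaneously for all $\eps<\eps_*$, $a<1/3$ and $R\geq\eps^{1/3}$.

As in \cite{AS2024}, one deduces a result for evolution equations.

\begin{corollary}
Write $\xT^n=\xT^\nu\times\xT^{n-\nu}$, and let $f,X,F$ be as above, except that $X$ takes values in $\xR^{n-\nu}$. For all $(\omega',\omega'')$ in a Cantor type set $\mathfrak{O}_\eps$ satisfying \eqref{Measure}, the system
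\[
\partial_tv+\big(\omega''+\eps X(\omega't,x,v)\big)\cdot\nabla_xv+\eps F(\omega't,x,v)=\eps f(\omega't,x),
\qquad x\in\xT^{n-\nu},
\]
has a $C^k$ solution that is quasiperiodic in time with frequency $\omega'$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{Main} with $(0,X)$ in place of $X$, and set $v(t,x)=u(\omega't,x)$.
\end{proof}

\begin{remark}
Estimate \eqref{Measure} is optimal for $R\geq\eps$. Take $X=(\cos x_1,0,\dots,0)$, $F=0$ and $f=(\sin x_1,0,\dots,0)$. If $u$ is a $C^1$ solution, the mean $U(x_1)$ of its first component over $x_2,\dots,x_n$ satisfies $(\omega_1+\eps\cos x_1)U'=\eps\sin x_1$. This is impossible if $|\omega_1|<\eps$, so this whole slab must be excluded. The example also shows that a bound $CR^n\eps^a$ cannot be uniform down to $R<\eps$: in the statement of \cite{AS2024}, the radius has to be fixed before $\eps\to0$.
\end{remark}

Subsections \ref{sec:1.2} and \ref{sec:1.3} describe earlier work and the idea of the proof. Part \ref{Part1} collects the tools, which are four calculus estimates and two lemmas on time averages. Part \ref{Part2} contains a conjugacy theorem (Section \ref{sec:4}) and the deduction of Theorem \ref{Main} (Section \ref{sec:5}). The calculus estimates are proved in Appendix \ref{App}. No result from the references is used in the proofs.

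\subsection{Reducibility and Invariant Tori}\label{sec:1.2}
The usual approach to an equation such as \eqref{EQ} is to reduce its linearization to constant coefficients, by straightening a vector field and then removing a matrix potential; see \cite{FGMP2019,BM2021}. Building on \cite{AS2023}, Alazard and Shao perform both reductions on the paralinearized equation, and thereby replace the Nash--Moser scheme by fixed point arguments. This requires a quantitative calculus of paracomposition operators, two reducibility theorems, an implicit change of unknown, and Lipschitz estimates for each of these.

There is another route. All components of $u$ are transported with the same velocity, so the method of characteristics applies: $u$ solves \eqref{EQ} exactly when its graph is invariant under
\begin{equation}\label{Char}
\dot x=\omega+\eps X(x,z),\qquad \dot z=\eps\big(f(x)-F(x,z)\big).
\end{equation}
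The parity assumptions say that \eqref{Char} is reversible under $(x,z)\mapsto(-x,z)$. The problem thus belongs to finite-dimensional reversible KAM theory, which goes back to Moser \cite{Moser1967} and to Bibikov and Pliss; see \cite{BH1995,Sevryuk2016} and the references there. Our Theorem \ref{Conj} is a statement of this classical type, in P\"oschel's form of a conjugacy on a Cantor set \cite{Poschel1982}. We claim no novelty for its statement.

Quoting such a theorem would only move the difficulty elsewhere. For smooth data, the standard proofs combine a Newton scheme on shrinking complex domains with analytic approximation, and the measure estimate requires control of the dependence on the frequency throughout; see \cite{Poschel1982,Bounemoura2020}. The shortest complete KAM proofs that we know are P\"oschel's version \cite{Poschel2011} of R\"ussmann's slowly convergent scheme \cite{Russmann2010}, and the proofs by rational approximation of Bounemoura and Fischler \cite{BF2013,Bounemoura2013}. The papers \cite{Poschel2011,BF2013,Bounemoura2013} prove the KAM theorem for analytic vector fields on $\xT^n$. To reach Theorem \ref{Main} from there, one would still have to handle smooth data, the variable $z$, and the measure estimate. The argument below handles all three within one step, Proposition \ref{Step}.

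\subsection{Averaging and Change of Scale}\label{sec:1.3}
If $\omega$ is regarded as a variable, then \eqref{Char} can be brought to the form
\begin{equation}\label{Model}
\dot x=p,\qquad \dot y=Q(x,y),\qquad y=(p,z),
\end{equation}
with $Q$ small and odd in $x$. Take as new coordinates the averages of $x$ and $y$ over the time interval $[-T,T]$, along the true orbits of \eqref{Model}. Averaging is linear and commutes with $\mathrm{d}/\mathrm{d}t$. Hence the new system is \emph{exactly} of the form \eqref{Model}, with $Q$ replaced by its own time average $Q_+$. There is no equation to solve and no frequency correction.

Since no derivative of $Q$ appears in $Q_+$, the $r$-th derivatives of $Q_+$, measured at a suitable length scale $\ell$, are bounded by a constant times the $C^r$ norm of $Q$. Near Diophantine frequencies $Q_+$ itself is much smaller, because $Q$ has mean zero. Passing to the finer scale $\ell/L$ makes the $r$-th derivatives small as well. After cutting off the other frequencies, we obtain
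\[
\|Q_+\|_{\ell/L}\leq C_0\,(\ell+L^{-r})\,\|Q\|_\ell,
\]
where $\|\cdot\|_\ell$ is the $C^r$ norm at scale $\ell$. It remains to iterate this with a fixed large $L$.

Each ingredient has predecessors. Averaging coordinates along orbits is Bochner's linearization device \cite{Bochner1945}, used by Herman \cite{Herman1979} for circle diffeomorphisms. Gelfreich and Vieiro \cite{GV2024,GV2026} use weighted averages over orbit segments in place of normal forms, notably to prove Nekhoroshev's theorem. Fishman and Soffer \cite{FS2012} iterate averages over growing time intervals. That linear convergence suffices in KAM theory is known from \cite{Russmann2010,Poschel2011,BF2013}, and rescaling after each step is the principle of renormalization \cite{Koch1999,KLM2007}. Absorbing a constant by a fixed change of scale is borrowed from elliptic regularity theory, as in \cite{Caffarelli1989}. To our knowledge, the combination used here is new.

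Unlike that of \cite{AS2024}, our proof is an iteration. It relies on the characteristics, and does not replace the paradifferential tools of \cite{AS2024} in their other uses. It also uses many more derivatives of the data than necessary, which costs nothing in Theorem \ref{Main}.

\part{Toolbox of Time Averages}\label{Part1}

\section{Notation and Review of Calculus}\label{sec:2}
We write points of $\xR^{2n+N}$ as $w=(x,y)=(x,p,z)$, with $x,p\in\xR^n$ and $z\in\xR^N$, and set
\[
Aw=(p,0,0),\qquad Sw=(-x,p,z),\qquad \Sigma=\{w:\ p\in\Dio\}.
\]
Thus $AS=-SA$ and $e^{tA}w=w+tAw=(x+tp,y)$.

A function of $w$ is called \emph{even} or \emph{odd} if it is $2\pi$-periodic in each $x_i$ and has that parity in $x$. A map $\Psi$ of $\xR^{2n+N}$ to itself is \emph{symmetric} if $\Psi-\Id$ is periodic in $x$ and $\Psi\circ S=S\circ\Psi$. In that case $g\circ\Psi$ has the same parity as $g$. Compositions, inverses and limits of symmetric maps are symmetric.

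We write $|g|_r=\max_{0\leq j\leq r}\sup|D^jg|$, using Euclidean operator norms. The letter $C$ denotes constants that depend only on the dimensions and on the orders of differentiation involved. The following estimates are standard, and none of them requires periodicity.

\begin{lemma}\label{Calc}
Let $r\geq1$ be an integer, and consider $C^r$ maps between Euclidean spaces.
\begin{enumerate}
\item $|g_1g_2|_r\leq C|g_1|_r|g_2|_r$ and $|g\circ\phi|_r\leq C(1+|D\phi|_{r-1})^r|g|_r$.
\item If $|\Psi-\Id|_r\leq1/2$, then $\Psi$ is a $C^r$ diffeomorphism and $|\Psi^{-1}-\Id|_r\leq C|\Psi-\Id|_r$.
\item $|g|_r\leq C\big(|g|_0+|D^rg|_0\big)$.
\item If $|P|_r\leq1$, the flow $\phi_t$ of $\dot w=Aw+P(w)$ satisfies $|\phi_t-e^{tA}|_r\leq C|P|_r$ for $|t|\leq1$.
\end{enumerate}
\end{lemma}

\section{Calculus of Time Averages}\label{sec:3}

\subsection{Averages along the Perturbed Flow}
Let $V(w)=Aw+P(w)$, where $P$ is smooth and $|P|_1<\infty$. This vector field is globally Lipschitz, so its flow $\phi_t$ is defined for all times.

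\begin{definition}
For $T>0$, the \emph{time average} of a function $g$ and the \emph{averaged coordinates} are
\[
\av{g}_T=\frac1{2T}\int_{-T}^Tg\circ\phi_t\dt,
\qquad
\av{\Id}_T=\frac1{2T}\int_{-T}^T\phi_t\dt.
\]
\end{definition}

\begin{lemma}\label{Avg}
Write $\Psi=\av{\Id}_T$, and let $g$ be smooth.
\begin{enumerate}
\item We have
\begin{equation}\label{Key}
D\av{g}_T\,V=\frac{g\circ\phi_T-g\circ\phi_{-T}}{2T},
\qquad
D\Psi\,V=A\Psi+\av{P}_T.
\end{equation}
\item If the $x$-component of $P$ is even and its $y$-component is odd, then $\phi_t\circ S=S\circ\phi_{-t}$, the map $\Psi$ is symmetric, and $g\mapsto\av{g}_T$ preserves parity.
\item If $T=1$ and $|P|_r\leq1$, then $|\Psi-\Id|_r\leq C|P|_r$ and $|\av{g}_1|_r\leq C|g|_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Integrate in $t$ the identities $D(g\circ\phi_t)V=\partial_t(g\circ\phi_t)$ and $D\phi_t\,V=\partial_t\phi_t=A\phi_t+P\circ\phi_t$.

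(2) The field $V$ is periodic in $x$ and $V\circ S=-SV$. By uniqueness of solutions, $\phi_t-\Id$ is periodic in $x$ and $\phi_t\circ S=S\circ\phi_{-t}$. The rest follows by substituting $-t$ for $t$ in the averages.

(3) Since $\frac12\int_{-1}^1e^{tA}\dt=\Id$, both bounds follow from Lemma \ref{Calc}(4) and (1).
\end{proof}

\subsection{Averages along the Linear Flow}
The next lemma is the only small denominator estimate in the paper.

\begin{lemma}\label{Erg}
If $g\in C^{2n+2}(\xT^n)$ has mean zero and $\dist(p,\Dio)\leq1/T$, then for all $x$,
\[
\left|\frac1{2T}\int_{-T}^Tg(x+tp)\dt\right|\leq\frac{C}{T}|g|_{2n+2}.
\]
\end{lemma}
\begin{proof}
Averaging multiplies the Fourier coefficient $\hat g(\xi)$ by $m_\xi=\frac1{2T}\int_{-T}^Te^{it\xi\cdot p}\dt$, which satisfies $|m_\xi|\leq1$ and $|m_\xi||\xi\cdot p|\leq1/T$. Choose $\alpha$ in the closed set $\Dio$ with $|\alpha-p|\leq1/T$. For $\xi\neq0$,
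\[
|\xi|^{-n}|m_\xi|\leq|m_\xi||\xi\cdot\alpha|\leq|m_\xi||\xi\cdot p|+\frac{|\xi|}{T}\leq\frac{2|\xi|}{T}.
\]
We conclude since $\hat g(0)=0$, $|\hat g(\xi)|\leq C|\xi|^{-2n-2}|g|_{2n+2}$ and $\sum_{\xi\neq0}|\xi|^{-n-1}<\infty$.
\end{proof}

\part{Conjugacy by Averaging}\label{Part2}

\section{Averaging Approach to Conjugacy of Reversible Systems}\label{sec:4}

\subsection{The Conjugacy Theorem}
From now on, fix $k\geq1$ and set
\[
\mu=2n+4,\qquad r=(k+3)\mu.
\]
For $Q:\xR^{2n+N}\to\xR^{n+N}$, let $V_Q(w)=Aw+(0,Q(w))$ be the vector field of the system \eqref{Model}.

\begin{theorem}\label{Conj}
For every $\eta\in(0,1/2]$ there is $\delta_0>0$ with the following property. If $Q$ is smooth and odd, and $|Q|_r\leq\delta_0$, then there is a symmetric $C^k$ diffeomorphism $H$ with $|H-\Id|_k\leq\eta$ such that
\[
DH(w)V_Q(w)=AH(w)\qquad\text{whenever }H(w)\in\Sigma.
\]
\end{theorem}

\subsection{From One Scale to the Next}
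For $0<\ell\leq1$, define a dilation and the norm at scale $\ell$ by
\[
\Lambda_\ell(x,y)=(\ell x,\ell^\mu y),\qquad \|g\|_\ell=|g\circ\Lambda_\ell|_r.
\]

\begin{proposition}\label{Step}
There are $L\geq2$ and $\ell_*\in(0,1/4]$, depending only on $n,N,k$, with the following property. Let $\ell\leq\ell_*$, and let $Q$ be smooth and odd, with $\|Q\|_\ell\leq\ell^{r-1}$. Then there are a smooth symmetric diffeomorphism $\Psi$ and a smooth odd $Q_+$ such that
\begin{equation}\label{StepEst}
|\Psi-\Id|_k\leq\ell^\mu,\qquad\|Q_+\|_{\ell/L}\leq(\ell/L)^{r-1},
\end{equation}
and
\begin{equation}\label{StepConj}
D\Psi(w)V_Q(w)=V_{Q_+}(\Psi(w))\qquad\text{whenever }\dist(\Psi(w),\Sigma)\leq\ell^\mu.
\end{equation}
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $\ell$ or $L$. Let $\phi_t$ be the flow of $V_Q$. Taking averages along this flow, set
\[
T=\ell^{1-\mu},\qquad\Psi=\av{\Id}_T,\qquad M=\av{Q}_T.
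\]
By Lemma \ref{Avg}, $\Psi$ is symmetric, $M$ is odd, and $D\Psi\,V_Q=A\Psi+(0,M)$.

\medskip\noindent
\textbf{Step 1: The new coordinates.}
Write $\Lambda=\Lambda_\ell$. Since $T\Lambda^{-1}A\Lambda=A$, the maps $\tilde\phi_t=\Lambda^{-1}\circ\phi_{Tt}\circ\Lambda$ form the flow of $V_{\tilde Q}$, where $\tilde Q=\ell^{1-2\mu}Q\circ\Lambda$. By assumption,
\[
|\tilde Q|_r\leq\ell^{r-2\mu}=\ell^{(k+1)\mu}\leq\ell.
\]
The averages of $\Id$ and of $Q\circ\Lambda$ along $\tilde\phi_t$ over $[-1,1]$ are $\tilde\Psi:=\Lambda^{-1}\circ\Psi\circ\Lambda$ and $M\circ\Lambda$. Hence Lemma \ref{Avg}(3) gives
\begin{equation}\label{Scaled}
|\tilde\Psi-\Id|_r\leq C\ell^{(k+1)\mu},\qquad\|M\|_\ell\leq C\|Q\|_\ell.
\end{equation}
For small $\ell_*$, Lemma \ref{Calc}(2) applies to $\tilde\Psi$, so $\Psi$ is a diffeomorphism. As $|\Lambda|=\ell$ and $|\Lambda^{-1}|=\ell^{-\mu}$, we also get, for small $\ell_*$,
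\[
|\Psi-\Id|_k\leq\ell^{1-k\mu}|\tilde\Psi-\Id|_k\leq C\ell^{\mu+1}\leq\ell^\mu.
\]

\medskip\noindent
\textbf{Step 2: The new perturbation.}
Fix a smooth probability density $\rho$ supported in the unit ball of $\xR^n$. Let $\chi=\chi(p)$ be the convolution of $\ell^{-n\mu}\rho(\ell^{-\mu}\,\cdot)$ with the indicator function of $\{p:\dist(p,\Dio)\leq2\ell^\mu\}$. As a function of $w$, it equals $1$ within distance $\ell^\mu$ of $\Sigma$, vanishes beyond distance $3\ell^\mu$, and satisfies $0\leq\chi\leq1$ and $\|\chi\|_\ell\leq C$. Define
\[
Q_+=\chi\cdot(M\circ\Psi^{-1}).
\]
Then $Q_+$ is smooth and odd, and \eqref{StepConj} holds. Since $M\circ\Psi^{-1}\circ\Lambda=(M\circ\Lambda)\circ\tilde\Psi^{-1}$, it follows from \eqref{Scaled} and Lemma \ref{Calc}(1)--(2) that
\begin{equation}\label{High}
\|Q_+\|_\ell\leq C\|Q\|_\ell.
\end{equation}

\medskip\noindent
\textbf{Step 3: Gain in the supremum norm.}
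By Lemma \ref{Calc}(4) and the mean value theorem, for $|t|\leq T$,
\[
\big|Q\circ\phi_t-Q\circ e^{tA}\big|_0
=\big|(Q\circ\Lambda)\circ\tilde\phi_{t/T}-(Q\circ\Lambda)\circ e^{tA/T}\big|_0
\leq C\ell\|Q\|_\ell.
\]
Let $w=(x,p,z)$ be such that $\chi(\Psi(w))\neq0$. Then $\dist(p,\Dio)\leq4\ell^\mu\leq1/T$. The function $Q(\cdot,p,z)$ is odd, so it has mean zero, and its $C^{2n+2}$ norm is at most $\ell^{-2n-2}\|Q\|_\ell$. Since $1/T=\ell^{2n+3}$, Lemma \ref{Erg} yields
\[
|M(w)|\leq\left|\frac1{2T}\int_{-T}^TQ(x+tp,p,z)\dt\right|+C\ell\|Q\|_\ell\leq C\ell\|Q\|_\ell.
\]
Therefore
\begin{equation}\label{Low}
|Q_+|_0\leq C\ell\|Q\|_\ell.
\end{equation}

\medskip\noindent
\textbf{Step 4: Change of scale.}
For any $L\geq1$ we have $\Lambda_{\ell/L}=\Lambda_\ell\Lambda_{1/L}$ and $|\Lambda_{1/L}|=1/L$. By Lemma \ref{Calc}(3), \eqref{High} and \eqref{Low},
\[
\|Q_+\|_{\ell/L}\leq C\big(|Q_+|_0+L^{-r}\|Q_+\|_\ell\big)\leq C_0(\ell+L^{-r})\,\ell^{r-1},
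\]
where $C_0\geq1$ depends only on $n,N,k$. Choose $L=2C_0$, and then require $\ell_*\leq L^{-r}$. The right-hand side is then at most $(\ell/L)^{r-1}$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{Conj}]
Let $\ell_0\leq\ell_*$, and put $\ell_j=L^{-j}\ell_0$ and $\delta_0=\ell_0^{r-1}$. Since $\|Q\|_{\ell_0}\leq|Q|_r\leq\ell_0^{r-1}$, we can start from $Q_0=Q$ and apply Proposition \ref{Step} indefinitely. At scale $\ell_j$ it produces $\Psi_j$ and $Q_{j+1}$ from $Q_j$. Set $H_0=\Id$ and $H_{j+1}=\Psi_j\circ H_j$. As long as $|H_j-\Id|_k\leq1/2$, Lemma \ref{Calc}(1) gives
\[
|H_{j+1}-H_j|_k=|(\Psi_j-\Id)\circ H_j|_k\leq C\ell_j^\mu.
\]
Choose $\ell_0$ so small that $C\sum_j\ell_j^\mu\leq\eta$. By induction, $|H_j-\Id|_k\leq\eta$ for all $j$, and $H_j$ converges in $C^k$ to a symmetric map $H$ with $|H-\Id|_k\leq\eta$. It is a diffeomorphism by Lemma \ref{Calc}(2).

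Suppose that $H(w)\in\Sigma$. By \eqref{StepEst}, for every $j$,
\[
\dist(H_{j+1}(w),\Sigma)\leq|H-H_{j+1}|_0\leq\sum_{i>j}\ell_i^\mu\leq\ell_j^\mu.
\]
Thus \eqref{StepConj} holds for $\Psi_j$ at the point $H_j(w)$. By the chain rule and induction, $DH_j(w)V_Q(w)=V_{Q_j}(H_j(w))$ for every $j$. Since $|Q_j|_0\to0$, the theorem follows on letting $j\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{Main}}\label{sec:5}
Equation \eqref{EQ} is unchanged when $\omega$ and $\eps$ are multiplied by the same positive number. Under this scaling both sides of \eqref{Measure} are homogeneous of degree $n$ in $(R,\eps)$. It therefore suffices to prove the theorem for a single value $\eps=\eps_0$, which we are free to choose.

\medskip\noindent
\textbf{Step 1: Conjugacy for the characteristic system.}
Fix $\zeta\in C_c^\infty(\xR^N)$ equal to $1$ for $|z|\leq1$, and set $Y=\zeta(z)X$ and $G=\zeta(z)(f-F)$. As functions of $w$, they are even and odd respectively, and they are bounded together with all their derivatives. The truncated system \eqref{Char}, with $p$ in the role of $\omega$, is given by the vector field
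\[
W(w)=Aw+\eps(Y,0,G).
\]
Let $\phi_t$ be its flow. We average the coordinates once, and take the average of $\dot x$ as the new variable $p$:
\[
\Theta=\av{\Id}_1+\eps\big(0,\av{Y}_1,0\big).
\]
With $Z=\frac12(Y\circ\phi_1-Y\circ\phi_{-1})$, the two identities \eqref{Key} give
\[
D\Theta\,W=A\av{\Id}_1+\eps\big(\av{Y}_1,Z,\av{G}_1\big)=A\Theta+\eps\big(0,Z,\av{G}_1\big).
\]
By Lemma \ref{Avg}(2), $\Theta$ is symmetric, while $Z$ and $\av{G}_1$ are odd. By Lemmas \ref{Avg}(3) and \ref{Calc}, as $\eps\to0$ we have $|\Theta-\Id|_r=O(\eps)$ and $|Z|_r+|\av{G}_1|_r=O(1)$. So for small $\eps$ the map $\Theta$ is a diffeomorphism, and
\[
D\Theta\,W=V_Q\circ\Theta,\qquad\text{where }Q=\eps\big(Z,\av{G}_1\big)\circ\Theta^{-1}\text{ is odd and }|Q|_r=O(\eps).
\]
Apply Theorem \ref{Conj} to $Q$ and set $K=(H\circ\Theta)^{-1}$. By Lemma \ref{Calc}(1)--(2), we can choose first $\eta$ and then $\eps=\eps_0\leq1$ so small that $|K-\Id|_k\leq1/2$. The map $K$ is symmetric, and
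\begin{equation}\label{KEq}
DK(w)Aw=W(K(w))\qquad\text{for }w\in\Sigma.
\end{equation}

\medskip\noindent
\textbf{Step 2: The solution.}
For $\theta,\alpha\in\xR^n$, write
\[
K(\theta,\alpha,0)=\big(\psi_\alpha(\theta),\,\omega_\alpha(\theta),\,v_\alpha(\theta)\big),
\qquad\Omega(\alpha)=\omega_\alpha(0).
\]
The norms $|\psi_\alpha-\Id|_k$, $|\Omega-\Id|_k$ and $|v_\alpha|_k$ are at most $1/2$. Hence $\Omega$ is a bi-Lipschitz $C^k$ diffeomorphism of $\xR^n$. Since $K$ is symmetric, $\psi_\alpha$ is an odd $C^k$ diffeomorphism of $\xT^n$, the function $\omega_\alpha$ is periodic, and $v_\alpha$ is even. For $\alpha\in\Dio$, equation \eqref{KEq} reads
\[
\alpha\cdot\nabla\psi_\alpha=\omega_\alpha+\eps_0Y(\psi_\alpha,v_\alpha),\qquad
\alpha\cdot\nabla\omega_\alpha=0,\qquad
\alpha\cdot\nabla v_\alpha=\eps_0G(\psi_\alpha,v_\alpha).
\]
As $\xi\cdot\alpha\neq0$ for all $\xi\in\xZ^n\setminus\{0\}$, the second equation shows that $\omega_\alpha$ is the constant $\Omega(\alpha)$. Let $u=v_\alpha\circ\psi_\alpha^{-1}$, an even $C^k$ function on $\xT^n$. Applying $\alpha\cdot\nabla$ to $u\circ\psi_\alpha=v_\alpha$ and using the other two equations, we obtain
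\[
\big(\Omega(\alpha)+\eps_0Y(x,u)\big)\cdot\nabla_xu=\eps_0G(x,u).
\]
Since $|u|\leq1/2$, we have $\zeta(u)=1$. This is therefore \eqref{EQ} with $\eps=\eps_0$ and $\omega=\Omega(\alpha)$.

\medskip\noindent
\textbf{Step 3: Measure estimate.}
The complement of $\Dio$ is a union of slabs of width $2|\xi|^{-n-1}$, indexed by $\xi\in\xZ^n\setminus\{0\}$. Summing these widths gives $|\bar B(0,R)\setminus\Dio|\leq C_nR^{n-1}$. For $R\geq1$, the bound $|\Omega-\Id|_1\leq1/2$ yields
\[
\big|\bar B(0,R)\setminus\Omega(\Dio)\big|\leq\big|\Omega\big(\bar B(0,2R)\setminus\Dio\big)\big|\leq(3/2)^nC_n(2R)^{n-1}.
\]
For $R<1$, the whole ball has measure at most $2^nR^{n-1}$. This proves \eqref{Measure} for $\eps=\eps_0$, and with it Theorem \ref{Main}.\qed

\appendix
\section{Proof of the Calculus Estimates}\label{App}

\begin{proof}[Proof of Lemma \ref{Calc}]
(1) These are the Leibniz rule and the chain rule.

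(2) For every $w'$, the map $w\mapsto w'-(\Psi-\Id)(w)$ is a contraction, so $\Psi$ is bijective. As $|(D\Psi)^{-1}|\leq2$, the inverse is $C^r$. Differentiating $D(\Psi^{-1})=(D\Psi)^{-1}\circ\Psi^{-1}$ repeatedly gives $|D(\Psi^{-1})|_{r-1}\leq C$. Now apply (1) to $\Psi^{-1}-\Id=-(\Psi-\Id)\circ\Psi^{-1}$.

(3) The Taylor polynomial of $g$ of degree $r-1$ at a point $w$ is bounded by $|g|_0+|D^rg|_0$ on the unit ball centered at $w$. All norms on the space of such polynomials are equivalent, so its coefficients obey the same bound up to a constant.

(4) For $1\leq j\leq r$ we have $\partial_tD^j\phi_t=(A+DP\circ\phi_t)D^j\phi_t+R_j$. Here $R_1=0$, and $R_j$ is a polynomial in $(D^iP)\circ\phi_t$ with $i\leq j$ and in $D^i\phi_t$ with $1\leq i<j$. Gr\"onwall's inequality and induction on $j$ give $|D\phi_t|_{r-1}\leq C$ for $|t|\leq1$. It remains to apply (1) in Duhamel's formula
\[
\phi_t-e^{tA}=\int_0^te^{(t-\tau)A}\,P\circ\phi_\tau\,\mathrm{d}\tau.\qedhere
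\]
\end{proof}

\end{document}
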